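\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\XXX}{\mathcal X}
\newcommand{\oU}{\overline U}
\newcommand{\oX}{\overline X}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
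\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the lifting problem for tropical cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a variety over the convergent Puiseux series whose tropicalization $X$ is smooth. We determine which tropical cycles on $X$, of any dimension and with arbitrary real vertices, are tropicalizations of algebraic cycles on $U$ with rational coefficients. The answer uses explicit classes in tropical homology with coefficients in the exterior powers of $\RR/\QQ$, which resemble the Dehn invariant. A cycle lifts if and only if these classes lie in the tropical limit of the niveau filtration. The main step is to show that a cycle whose classes vanish is a linear combination of complete intersections.
\end{abstract}

\section{Introduction}

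Tropical intersection theory is modelled on the theory of algebraic cycles, and one of its basic questions is how much of it comes from algebraic geometry. Given a variety $U$ with tropicalization $X$, which tropical cycles on $X$ lift to $U$? For lifts by subvarieties there are many obstructions, already for curves in surfaces (e.g.\ \cite{Vi,BK,BS}). If negative coefficients are allowed, there are positive answers in a few cases. Allermann, Hampe and Rau proved that the ring of tropical cycles in $\RR^n$ is generated by hypersurfaces \cite[5.5]{AHR}, so every cycle lifts when $U$ is a torus. Gathmann, Schmitz and Winstel proved that all fan cycles in a plane lift \cite[section 5]{GSW}, and Baker and Rabinoff lifted principal divisors on curves to principal divisors \cite{BR}.

In this paper we answer the question for cycles with rational coefficients whenever $U$ is defined over the convergent Puiseux series and $X$ is smooth. To a $k$-dimensional tropical cycle $Z$ we attach \emph{Dehn classes}
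\[
\delta_s(Z)\in H_{k+s,k}(\oX)\otimes\ext^s(\RR/\QQ),\qquad s\ge0,
\]
in the tropical homology of a compactification of $X$. The class $\delta_0$ is the usual cycle class, and the others record the irrational parts of the positions of the facets. We prove that $Z$ lifts if and only if each $\delta_s(Z)$ comes from the part of the homology of $\oU$ that is swept out by $s$-dimensional families of algebraic $k$-cycles (theorem \ref{thm:main}). The same condition decides whether a multiple of $Z$ becomes the tropicalization of an effective cycle after adding a complete intersection.

For cycles with rational vertices, the only obstruction is therefore the homology class. For instance, every tropical curve with rational vertices on a smooth tropical quintic threefold lifts. Irrational vertices give new obstructions, and we exhibit a family of homologically trivial cycles $Z_r$ which lift exactly for $r\in\QQ$. For generic hypersurfaces of large degree our criterion is purely combinatorial. For an arbitrary $U$ it involves finitely many subspaces of homology, whose description by Hodge theory is the generalized Hodge conjecture. Our results do not depend on that conjecture. We do not address integral coefficients or lifts by irreducible subvarieties.

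The proof has two parts. We first identify the Dehn classes of a tropicalization with an invariant in Galois cohomology. We then show that a cycle with vanishing Dehn classes is a linear combination of complete intersections, and that this vanishing characterizes bounded rational equivalence (theorem \ref{thm:dec}). With rational coefficients, this extends the description of bounded rational equivalence in \cite{AHR} from $\RR^n$ to $X$.

Several ideas have precedents. For rational vertices, the second part is close to the $dd^c$-lemma of \cite{BGS} and to the Clemens--Schmid sequence that Amini and Piquerez use for their tropical Hodge conjecture \cite{AP2}. Our criterion is then an exact counterpart of Demailly's approximation of closed currents by cycles with signs \cite{De}. The class $\delta_1$ plays the role of the Abel--Jacobi map of \cite{ACM}, and the higher classes of zero-cycles are related to the tropical Mumford theorem of \cite{SS}. Treating irrational numbers as parameters imitates the spreads of Green and Griffiths \cite{GG}. Tropical and algebraic cycle classes are compared on Berkovich spaces in \cite{Li}, and the compactified cone of section \ref{sec:dec} is a several-parameter version of the one in \cite{Mi}.

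\section{Preliminaries}

We use the terminology of \cite{AHR} for tropical cycles, rational functions and bounded rational equivalence. All cycles, tropical or algebraic, have \emph{rational} coefficients. Tensor and exterior products are over $\QQ$ unless the context says otherwise.

\subsection{Cycles and lifts}

Polyhedra have rational slopes and arbitrary real vertices. For an oriented polyhedron $\sigma\subseteq\RR^n$, let $V_\sigma\subseteq\QQ^n$ be its rational tangent space and $v_\sigma$ the positive primitive generator of $\ext^{\dim\sigma}V_\sigma$. Weights are written $w_\sigma$.

Let $\eta$ be a ridge of a cycle and $v$ a generator of $\ext^{\dim\eta}V_\eta$. Let $n_\sigma$ be normal vectors of the adjacent facets, so that $n_\eta:=\sum w_\sigma n_\sigma$ lies in $V_\eta$. Given linear forms $\varphi_\sigma$ on the $V_\sigma$ with common restriction $\varphi_\eta$ to $V_\eta$, we have
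\begin{equation}\label{eq:div}
\sum_\sigma w_\sigma\,\iota_{\varphi_\sigma}(n_\sigma\wedge v)
=\Big(\sum_\sigma w_\sigma\varphi_\sigma(n_\sigma)-\varphi_\eta(n_\eta)\Big)v,
\end{equation}
where $\iota$ denotes contraction. This follows by contracting $n_\eta\wedge v=0$. The bracket is the weight of $\eta$ in the divisor of $\varphi$.

Let $F$ be the algebraically closed field of convergent complex Puiseux series. Let $K\supseteq F$ be a complete algebraically closed valued field with value group $\RR$, for example the field of Hahn series. We fix a closed irreducible subvariety $U\subseteq\mathbb G_m^n$ of dimension $d$ over $F$ and put $X=\Trop(U)$. We assume that the tropicalization is \emph{smooth}: every non-empty initial degeneration of $U$ is linear after a monomial change of coordinates. Thus $X$ has weights one and its stars are Bergman fans (cf.\ \cite{KP} for the converse direction). The affine hulls of the facets of $X$ are defined over $\QQ$.

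\begin{definition}
A tropical cycle on $X$ \emph{lifts} if it is the tropicalization of an algebraic cycle on $U_K$.
\end{definition}

\begin{lemma}\label{lem:ci}
If $\varphi_1,\dots,\varphi_p$ are rational functions on $\RR^n$, then $\varphi_1\cdots\varphi_p\cdot X$ lifts. If they are tropical polynomials, it lifts to an effective cycle.
\end{lemma}

\begin{proof}
A rational function on $\RR^n$ is a difference of tropical polynomials, so the second claim implies the first. Tropical hypersurfaces lift. Intersecting $U$ with general translates of their lifts, by torus elements of valuation zero, lifts the stable intersection \cite[section 3.6]{MS}.
\end{proof}

\subsection{Compactifications}

Let $\Sigma$ be a complete projective unimodular fan in $\RR^n$. For a ray $\rho$ with primitive generator $e_\rho$, let $\psi_\rho$ be the conewise linear function which is $1$ at $e_\rho$ and $0$ on the other rays. We call a cycle \emph{transversal} if there is an $R>0$ such that, for every $\rho$, its part in $\{\psi_\rho>R\}$ is locally invariant under translation along $e_\rho$. We call a polyhedral structure \emph{adapted} if the recession cones of its cells belong to $\Sigma$.

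\begin{lemma}\label{lem:trans}
\begin{enumerate}
\item Finitely many given cycles become transversal after refining $\Sigma$.
\item If $X$ and finitely many subcycles are transversal, they are subcomplexes of one adapted structure of $X$.
\item If the closure of a subvariety $A$ of the torus meets all orbits of the toric variety of $\Sigma$ properly, then $\Trop(A)$ is transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle is transversal as soon as every facet on which $\psi_\rho$ is unbounded is parallel to $e_\rho$. Indeed, for large $R$ only such facets meet $\{\psi_\rho>R\}$. A ridge in this region that is not parallel to $e_\rho$ then lies on two opposite facets, and their weights agree by balancing.

For (a), refine $\Sigma$ until all recession cones of facets are unions of cones of $\Sigma$. If $\psi_\rho$ is unbounded on a facet $\sigma$, then $e_\rho\in\Rec(\sigma)$.

For (c), cut the facets along $\Sigma$. Suppose that $\psi_\rho$ is unbounded on $\sigma$, and let $\tau\supseteq\rho$ be the smallest cone of $\Sigma$ containing $\Rec(\sigma)$. The projection of $\sigma$ along $V_\tau$ lies in the tropicalization of the intersection of $\overline A$ with the orbit of $\tau$. So its dimension is at most $\dim\sigma-\dim\tau$, which gives $V_\tau\subseteq V_\sigma$.

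For (b), the set where all $\psi_\rho\le R+1$ is a union of cubes, one in each cone. Subdivide its intersection with $X$ compatibly with the cubes and the subcycles. Then add the polyhedra $P+\tau$, where $P$ is a cell on which $\psi_\rho=R+1$ for all rays $\rho$ of $\tau\in\Sigma$.
\end{proof}

From now on $X$ is transversal. Let $\oU$ and $\oX$ be the closures of $U$ and $X$ in the algebraic and the tropical toric variety of $\Sigma$. Then $\oU$ is smooth and projective and meets the orbits transversally. The initial degenerations of its strata are quotients of those of $U$ by subtori (cf.\ \cite{HK}).

\subsection{Tropical homology}

Fix an adapted structure on $X$. The cells of $\oX$ correspond to pairs $(\sigma,\tau)$, with $\sigma$ a cell of $X$ and $\tau$ a face of $\Rec(\sigma)$. Put
\[
\FF_a(\sigma,\tau)=\sum_{\sigma'\supseteq\sigma\text{ facet}}\ext^a(V_{\sigma'}/V_\tau).
\]
The cellular homology in degree $b$ with these coefficients is the tropical homology $H_{a,b}(\oX)$ of \cite{IKMZ}. Its dual is $H^{a,b}(\oX)$. We need two known facts.

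\begin{enumerate}
\item[(T1)] If $B$ is a Bergman fan of dimension $j$, its Borel--Moore homology $H^{BM}_{a,b}(B)$ vanishes for $b\ne j$, and $H^{BM}_{j,j}(B)$ is spanned by the fundamental class. This is Poincar\'e duality \cite{JSS}. The property is unaffected by adding or removing a factor $\RR$ or $\RR_{>0}$, since such a factor shifts the cellular complex and replaces $\FF_a$ by $\FF_a\oplus\FF_{a-1}$.
\item[(T2)] Let $\phi:H_{a,b}(\oX)\to H_{a+1,b-1}(\oX)$ be the eigenwave of \cite{MZ}. Then $\phi^{b-a}:H_{a,b}(\oX)\to H_{b,a}(\oX)$ is bijective for $a\le b$. This is the weight-monodromy theorem of \cite{AP1}; the unimodular structure it requires exists by \cite[1.3]{Mi}. In particular, $\phi:H_{a,k+1}(\oX)\to H_{a+1,k}(\oX)$ is surjective for $a\ge k$.
\end{enumerate}

\subsection{Comparison with \'etale cohomology}\label{sec:leray}

Fix a prime $\ell$ and compatible roots of unity, so that Tate twists can be omitted. For a smooth projective variety $S$ over $F$, we write $H^j(S)$ for cohomology with coefficients in $\QQ_\ell$ and $H_j(S)$ for its dual. The logarithm of the monodromy is denoted by $N$.

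Let $\pi:\oU^{\mathrm{an}}\to\oX$ be the tropicalization map on the Berkovich space over the completion of $F$, and let $\Lambda=\ZZ/\ell^\nu$. The stalk of $R^a\pi_*\Lambda$ at $x$ is the \'etale cohomology of the affinoid $\pi^{-1}(x)$, and it may be computed over $K$ \cite[4.3, 7.6]{Be1}. Over $K$ this affinoid has a smooth formal model whose special fibre is the initial degeneration at $x$. So the two have the same cohomology \cite[section 5]{Be2}. This is an Orlik--Solomon algebra, generated by the Kummer classes of characters, and by \cite{Zh} its degree $a$ part is dual to the integral version of $\FF_a(x)$.

Passing to the limit over $\nu$, the Leray spectral sequence of $\pi$ becomes
\[
E_2^{b,a}=H^{a,b}(\oX)\otimes\QQ_\ell\ \Longrightarrow\ H^{a+b}(\oU).
\]
The dimension of $H^{a,b}(\oX)$ is the Hodge number $h^{a,b}(\oU)$, by \cite{IKMZ} in projective space and \cite[2.13]{Mi} in toric varieties. Hence the sequence degenerates. We obtain a decreasing filtration $G^\bullet$ on $H^{a+b}(\oU)$ with $G^b/G^{b+1}=H^{a,b}(\oX)\otimes\QQ_\ell$. Let $G_b\subseteq H_{a+b}(\oU)$ be the annihilator of $G^{b+1}$. Dualizing gives a surjection
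\[
\spe:G_b\longrightarrow H_{a,b}(\oX)\otimes\QQ_\ell .
\]

\section{Dehn classes}

For $x\in\RR^n$, let $\bar x$ be its image in $\QQ^n\otimes\RR/\QQ$. In the ordinary tensor product of the algebras $\ext^*\QQ^n$ and $\ext^*(\RR/\QQ)$, elements of the form $a\otimes\bar r$ commute and have square zero. So if $\bar x=\sum_j a_j\otimes\bar r_j$, then
\begin{equation}\label{eq:power}
\bar x^s/s!=\sum_{|I|=s}a_I\otimes\bar r_I,
\end{equation}
where $a_I$ and $\bar r_I$ are the wedge products over $j\in I$.

\begin{definition}
Let $Z$ be a transversal $k$-cycle on $X$, viewed as a subcomplex of an adapted structure. Choose a point $x_\sigma$ in each facet $\sigma$ of $Z$. The $s$-th \emph{Dehn class} of $Z$ is
\[
\delta_s(Z)=\Big[\sum_\sigma w_\sigma\,\big(v_\sigma\wedge\bar x_\sigma^{\,s}/s!\big)\cdot\sigma\Big]\ \in\ H_{k+s,k}(\oX)\otimes\ext^s(\RR/\QQ).
\]
\end{definition}

\begin{lemma}
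The class $\delta_s(Z)$ is well defined and linear in $Z$.
\end{lemma}

\begin{proof}
If $\sigma'\supseteq\sigma$ is a facet of $X$, its affine hull is defined over $\QQ$, so $\bar x_\sigma\in V_{\sigma'}\otimes\RR/\QQ$. Hence the coefficients lie in $\FF_{k+s}\otimes\ext^s(\RR/\QQ)$. They do not depend on $x_\sigma$, because $v_\sigma\wedge V_\sigma=0$. At a ridge we may take the same point for all adjacent facets, and the boundary there vanishes by balancing. At a face at infinity it vanishes because $v_\sigma$ is zero modulo a recession direction. The chain is compatible with refinements and linear in the weights.
\end{proof}

\begin{example}
The class $\delta_0(Z)$ is the usual homology class of $Z$. If the coordinates of the vertices of $Z$ span a subspace of dimension $m$ in $\RR/\QQ$, then $\delta_s(Z)=0$ for $s>m$. If $X$ is a plane cubic and $x,y$ lie on its loop, then $\delta_1(x-y)\in\RR/\QQ$ is the lattice distance from $y$ to $x$ along the loop.
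\end{example}

\section{The Dehn classes of algebraic cycles}

Our next goal is to find the Dehn classes of all cycles that lift.

Let $y_1,\dots,y_m\in K$ have valuations $r_1,\dots,r_m$ that are linearly independent modulo $\QQ$. We call the closure $L$ of $F(y_1,\dots,y_m)$ in $K$ a \emph{monomial field}, and we put $\Gamma_L=\QQ+\sum\QQ r_j$. Its residue field is $\CC$ and its value group is $\QQ\oplus\bigoplus\ZZ r_j$. So every finite extension of $L$ lies in a monomial field obtained by extracting roots of the $y_j$. It follows that $H^*(L,\Lambda)$ is the exterior algebra on the Kummer classes of the $y_j$. Sending the Kummer class of $\beta\in L^*$ to $\val\beta$ identifies
\[
H^s(L,\QQ_\ell)=\ext^s(\Gamma_L/\QQ)\otimes\QQ_\ell .
\]

\begin{lemma}\label{lem:descent}
For every irreducible subvariety $A\subseteq U_K$ there is one with the same weighted tropicalization which is defined over a monomial field.
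\end{lemma}

\begin{proof}
Choose the $y_j$ so that $\Gamma=\QQ+\sum\QQ r_j$ contains the constants in the inequalities defining the cells of $\Trop(A)$. Let $K_0$ be the algebraic closure of $F(y_1,\dots,y_m)$ in $K$. By Robinson's theorem \cite{Ro}, $K$ is an elementary extension of the valued field $K_0$.

Consider the subsets of $U$ cut out by a fixed number of equations of fixed degrees. Being irreducible and having the same tropical support as $A$ are first-order conditions on the coefficients, with parameters in $K_0$. So is having the same weights. To see this, fix for each facet $\sigma$ a point $x\in\Gamma^n$ in its relative interior and a monomial map $g:\mathbb G_m^n\to\mathbb G_m^{\dim A}$ that identifies the lattice of $\sigma$ with $\ZZ^{\dim A}$. In characteristic zero, $w_\sigma$ is the largest number of points of valuation $x$ that the variety has in a fibre of $g$.

These conditions have a solution in $K$, hence in $K_0$. The solution lies in a finite extension of $F(y_1,\dots,y_m)$, and so in a monomial field.
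\end{proof}

Let $A$ be a $k$-cycle on $U_L$, with $L$ a monomial field. Taking the cup product with the class of the closure $\overline A$ and pushing forward to $\operatorname{Spec}L$ gives a map
\[
\tr_A:H^{2k+s}(\oU)\longrightarrow H^s(L,\QQ_\ell).
\]
It depends only on the rational equivalence class of $\overline A$ on $\oU_L$.

\begin{proposition}\label{prop:trace}
There is a constant $c_0\in\QQ_\ell^*$, depending only on $k$ and $s$, with the following property. Suppose that $Z=\Trop(A)$ is transversal. Let $\xi\in G^kH^{2k+s}(\oU)$ have image $\bar\xi$ in $H^{k+s,k}(\oX)\otimes\QQ_\ell$. Then
\[
\tr_A(\xi)=c_0\,\langle\bar\xi,\delta_s(Z)\rangle .
\]
\end{proposition}

\begin{proof}
We may clear denominators, extract roots of the $y_j$, and work with $\Lambda=\ZZ/\ell^\nu$ for all $\nu$. Let $Y\subseteq\oX$ be the closure of the union of the tropicalizations of the components of $A$. It is a compact polyhedral space of dimension $k$. For each component $A'$, the Leray spectral sequence of $(\overline{A'})^{\mathrm{an}}\to Y$ therefore has no terms beyond column $k$. This gives maps
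\begin{equation}\label{eq:edge}
H^k(Y,R^{k+s}\pi_*\Lambda)\longrightarrow H^{2k+s}(\overline{A'},\Lambda)\longrightarrow H^s(L,\Lambda).
\end{equation}
By functoriality of the spectral sequence, they send $\bar\xi|_Y$ to $\tr_{A'}(\xi)$.

The complement of the open facets of $Y$ has dimension less than $k$. So the first group in \eqref{eq:edge} is generated by classes $o_B\otimes\chi$. Here $B$ is an arbitrarily chosen small open box in a facet $\sigma$, the class $o_B\in H_c^k(B)$ is its orientation, and $\chi$ is a product of $k+s$ Kummer classes of characters. It suffices to show that \eqref{eq:edge} sends this class to
\begin{equation}\label{eq:local}
c_0\,w'_\sigma\,\langle\chi,v_\sigma\wedge\bar x_\sigma^{\,s}/s!\rangle,
\end{equation}
where $w'_\sigma$ is the weight of $\sigma$ in $\Trop(A')$. Summing over the components then gives the pairing with $\delta_s(Z)$.

Choose a basis of characters $z_1,\dots,z_n$ such that the first $k$ give positively oriented lattice coordinates on $\sigma$ and the others have constant valuations $b_j$ on $\sigma$. Choose $B$ away from the tropicalization of the locus where $A'$ is singular or $g=(z_1,\dots,z_k)$ is not \'etale. Over $B$, the map $g$ is then finite \'etale of degree $w'_\sigma$ onto an open polyannulus $P$.

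Pick $\beta_j\in L$ of valuation $b_j$ for $j>k$. The initial degeneration of $A'$ along $B$ is a finite union of translates of the subtorus belonging to $\sigma$. So on each connected component over $B$ we have $z_j=c\beta_j(1+h)$ with $c\in\CC^*$ and $|h|<1$. Thus $z_j$ and $\beta_j$ have the same Kummer class there.

By linearity, let $\chi$ be the product of the classes of the $z_i$ with $i\in I\cup J$, where $I\subseteq\{1,\dots,k\}$ and $J\subseteq\{k+1,\dots,n\}$. The image of $o_B\otimes\chi$ is then $w'_\sigma\bar b_J$ times the trace of
\[
o_B\cup\prod_{i\in I}(z_i)\in H_c^{k+|I|}(P,\Lambda).
\]
If $|I|<k$, this trace vanishes for degree reasons, and so does \eqref{eq:local}. If $|I|=k$, the class generates the top compactly supported cohomology of $P$ over an algebraically closed field, by the Leray spectral sequence of $P\to B$. Its trace is therefore a unit \cite[7.2]{Be1}. This unit does not depend on $B$, since any two boxes in $\RR^k$ lie in a third. By \eqref{eq:power}, the pairing in \eqref{eq:local} equals $\bar b_J$ in this case.
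\end{proof}

\begin{lemma}\label{lem:tori}
Let $S$ be smooth and projective over $F$. Let $L$ be a monomial field, $z\in S(L)$, and $\lambda$ a linear form on $\ext^s(\Gamma_L/\QQ)$. Then $\lambda\circ z^*\in H_s(S)$ lies in $N^sH_s(S)$. These classes span $N^sH_s(S)$, even if $\Gamma_L/\QQ$ is required to be a given $s$-dimensional subspace of $\RR/\QQ$.
\end{lemma}

\begin{proof}
Choose a projective strictly semistable model of $S$. At a point on $q+1$ components of the special fibre, it has a local equation $x_0\cdots x_q=t^{1/e}$. The cohomology of the Milnor fibre is the exterior algebra on the Kummer classes of $x_1,\dots,x_q$. Its homology in degree $s$ is spanned by the vanishing tori of nearby points lying on exactly $s+1$ components. By the weight spectral sequence, the vanishing tori of all such points span the lowest possible weight part of $H_s(S)$. This part is $N^sH_s(S)$, because the weight filtration is the monodromy filtration \cite[chapter 11]{PS}.

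The valuation ring of $L$ is strictly henselian. So $z^*$ factors through the cohomology of the Milnor fibre at the reduction of $z$, which proves the first claim. Conversely, take a closed point on exactly $s+1$ components. By Hensel's lemma it is the reduction of a point $z$ over a monomial field at which $x_1,\dots,x_s$ have small positive valuations forming a basis of the given subspace. For $\lambda\ne0$, the class $\lambda\circ z^*$ is a non-zero multiple of the vanishing torus.
\end{proof}

\begin{definition}\label{def:niveau}
Let $C_{k,s}\subseteq H_{2k+s}(\oU)$ be the sum of the subspaces $\mathcal A_*H_s(S)$, where $S$ runs through the smooth projective varieties over $F$ and $\mathcal A$ through $\CH_{k+\dim S}(S\times\oU)$. The \emph{tropical niveau space} of $\oU$ is
\[
\NN_{k,s}=H_{k+s,k}(\oX)\cap\spe(N^sC_{k,s}).
\]
\end{definition}

The spaces $C_{k,s}$ form the niveau (or correspondence) filtration of Friedlander and Mazur \cite{FM}. By the weak Lefschetz theorem one may restrict to $\dim S=s$. The space $C_{k,0}$ is spanned by the classes of algebraic $k$-cycles. Part (a) below shows that $\spe$ is defined on $N^sC_{k,s}$.

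\begin{proposition}\label{prop:alg}
\begin{enumerate}
\item We have $N^sC_{k,s}\subseteq G_k$.
\item If a transversal $k$-cycle $Z$ lifts, then $\delta_s(Z)\in\NN_{k,s}\otimes\ext^s(\RR/\QQ)$.
\item Given $c\in\NN_{k,s}$ and $r_1,\dots,r_s\in\RR$, there is a transversal $k$-cycle $Z$ that lifts and satisfies $\delta_s(Z)=c\otimes\bar r_1\wedge\dots\wedge\bar r_s$ and $\delta_j(Z)=0$ for $j>s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$, $\mathcal A$, $z$ and $\lambda$ be as above. Suppose that the fibre of $\mathcal A$ at $z$ is represented by the closure of a cycle $A$ on $U_L$ with transversal tropicalization $Z$. Then $\tr_A=z^*\circ\mathcal A^*$. By proposition \ref{prop:trace}, the class $\gamma=\mathcal A_*(\lambda\circ z^*)$ satisfies
\begin{equation}\label{eq:sp}
\gamma\in G_k,\qquad \spe(\gamma)=c_0\,\lambda(\delta_s(Z)).
\end{equation}
Such a representative always exists, by Chow's moving lemma and lemma \ref{lem:trans}(c). Correspondences commute with $N$, so by lemma \ref{lem:tori} the classes $\gamma$ lie in $N^sC_{k,s}$ and span it. This proves (a).

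For (b), lemma \ref{lem:descent} gives a lift $A$ over a monomial field $L$. It is defined over a finitely generated extension of $F$ inside $L$, which is the function field of a smooth projective $S$. Let $z\in S(L)$ be the generic point and $\mathcal A$ the closure of $A$ in $S\times\oU$. Then \eqref{eq:sp} shows that $\lambda(\delta_s(Z))\in\NN_{k,s}$ for every $\lambda$.

For (c), we may assume that the $\bar r_j$ are linearly independent. Consider only fields $L$ for which they form a basis of $\Gamma_L/\QQ$, and let $\lambda$ be dual to their wedge product. By lemma \ref{lem:tori} and \eqref{eq:sp}, the rational classes $\lambda(\delta_s(Z))$ span $\spe(N^sC_{k,s})$ over $\QQ_\ell$. Hence they span $\NN_{k,s}$ over $\QQ$, and a linear combination of these cycles $Z$ has the required $\delta_s$. Its higher classes vanish because $\ext^j(\Gamma_L/\QQ)=0$ for $j>s$.
\end{proof}

\section{The lifting theorem}

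We can now state the main result. By lemma \ref{lem:trans}(a), it applies to any cycle of positive codimension on $X$ once $\Sigma$ is fine enough.

\begin{theorem}\label{thm:main}
Let $Z$ be a transversal cycle on $X$ of dimension $k$ and codimension $p\ge1$. The following are equivalent.
\begin{enumerate}
\item[i)] The cycle $Z$ lifts.
\item[ii)] For all $s\ge0$ we have $\delta_s(Z)\in\NN_{k,s}\otimes\ext^s(\RR/\QQ)$.
\item[iii)] For some tropical polynomial $f$, the cycle $Z+f^p\cdot X$ lifts to an effective cycle. Here $f^p\cdot X$ is the $p$-fold intersection product.
\end{enumerate}
\end{theorem}

The remaining ingredient is purely tropical. Its proof occupies sections \ref{sec:spread} and \ref{sec:dec}.

\begin{theorem}\label{thm:dec}
Let $Z$ be a transversal cycle on $X$ of codimension $p\ge1$. The following are equivalent.
\begin{enumerate}
\item[i)] All Dehn classes of $Z$ vanish.
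\item[ii)] The cycle $Z$ is a linear combination of products $\varphi_1\cdots\varphi_p\cdot X$, where the $\varphi_i$ are rational functions on $\RR^n$ and $\varphi_1$ is bounded on $X$.
\item[iii)] The cycle $Z$ is bounded rationally equivalent to zero on $X$.
\end{enumerate}
\end{theorem}

For $X=\RR^n$ only $\delta_0$ can be non-zero, and it amounts to the recession fan. So theorem \ref{thm:dec} contains the rational version of \cite[5.7]{AHR}.

\begin{proof}[Proof of theorem \ref{thm:main}]
The implication i) $\Rightarrow$ ii) is proposition \ref{prop:alg}(b).

Assume ii), and let $s$ be maximal with $\delta_s(Z)\ne0$. By proposition \ref{prop:alg}(c), we can subtract a transversal cycle that lifts so that all $\delta_j$ with $j\ge s$ become zero. By part (b), condition ii) is preserved. After finitely many steps all Dehn classes vanish. What remains lifts by theorem \ref{thm:dec} and lemma \ref{lem:ci}. This proves i).

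The implication iii) $\Rightarrow$ i) follows from lemma \ref{lem:ci}. For the converse, let $\mathcal E$ be the cone of tropicalizations of effective $k$-cycles. Let $\mathcal I\subseteq\mathcal E$ be the cone spanned by the products of $p$ tropical polynomials with $X$. Given $Y\in\mathcal I$, let $f$ be a large multiple of the sum of all functions occurring in $Y$. Expanding the product shows that $f^p\cdot X-Y\in\mathcal I$. So it suffices to show that $-\Trop(A)\in\mathcal E-\mathcal I$ for each irreducible $A$ of dimension $k$.

By lemma \ref{lem:descent} we may assume that $A$ is defined over a monomial field. After refining $\Sigma$, its closure meets all orbits properly \cite[section 14]{Gu}. Take $p$ general hypersurfaces of large degree through $\overline A$. They cut out a cycle $\overline A+\overline{A'}$ on $\oU$ that meets all orbits properly, with $A'$ effective. This cycle is rationally equivalent to the intersection of $\oU$ with $p$ general hypersurfaces of the same degree with constant coefficients, whose tropicalization lies in $\mathcal I$. By proposition \ref{prop:trace}, the two tropicalizations have the same Dehn classes. By theorem \ref{thm:dec}, their difference lies in $\mathcal I-\mathcal I$. Hence
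\[
-\Trop(A)\in\Trop(A')+\mathcal I-\mathcal I\subseteq\mathcal E-\mathcal I.\qedhere
\]
\end{proof}

We turn to some consequences. The first concerns cycles for which the higher Dehn classes vanish automatically.

\begin{corollary}\label{cor:rat}
A transversal cycle with rational vertices lifts if and only if its homology class lies in the image under $\spe$ of the span of the algebraic classes of $\oU$. If $h^{2,0}(\oU)=0$, then every tropical curve on $X$ with rational vertices lifts.
\end{corollary}

\begin{proof}
The first claim is theorem \ref{thm:main} with $\delta_s=0$ for $s>0$. For the second, refine $\Sigma$ so that the curve is transversal. This does not change $h^{2,0}$. By the Lefschetz $(1,1)$-theorem and hard Lefschetz, $C_{1,0}=H_2(\oU)$. Hence $\NN_{1,0}=H_{1,1}(\oX)$.
\end{proof}

The second claim applies to all complete intersections of dimension at least three in projective space with smooth tropicalization. For generic hypersurfaces we can compute all niveau spaces.

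\begin{corollary}\label{cor:hyp}
Let $\oU\subseteq\PP^{d+1}$ be a hypersurface of degree at least $d+2$ with smooth tropicalization, and assume that its coefficients are algebraically independent over $\QQ$. Let $Z$ be a $k$-cycle on $X$, with $1\le k<d$, that is transversal for the fan of $\PP^{d+1}$.
\begin{enumerate}
\item If $2k>d$, then $Z$ lifts.
\item If $2k=d$, then $Z$ lifts if and only if its class is a multiple of the class of a linear section.
\item If $2k<d$, then $Z$ lifts if and only if $\delta_{d-2k}(Z)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $j\ne d$, the space $H_j(\oU)$ is zero or spanned by a linear section. So if $2k+s\ne d$, then either $s>0$ and $H_{k+s,k}(\oX)=0$, or $s=0$ and $\NN_{k,0}=H_{k,k}(\oX)$. Only $s=d-2k$ can give a condition.

Choose an isomorphism of abstract fields $F\cong\CC$ under which $\oU$ becomes a very general complex hypersurface. Its primitive cohomology is an irreducible Hodge structure with $h^{d,0}\ne0$ (cf.\ \cite[chapter 3]{Vo}). A correspondence $\mathcal A^*:H^d(\oU)\to H^s(S)$ has type $(-k,-k)$ with $k\ge1$. It kills $H^{d,0}$, and hence all primitive cohomology. So $C_{k,s}$ is zero or spanned by a linear section, on which $N$ vanishes. Thus $\NN_{k,s}=0$ for $s>0$, and $\NN_{k,0}$ is spanned by the linear section.
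\end{proof}

\begin{example}\label{ex:cubics}
Let $X_1$ be a smooth tropical plane cubic with rational vertices. Choose three lifts $U_1,U_2,U_3$ over $F$ whose closures $E_i$ are pairwise non-isogenous, and put $U=U_1\times U_2\times U_3$. Let $\Delta\subseteq X_1\times X_1$ be the diagonal. Take a rational point $x$ inside an edge of the loop of $X_1$, with primitive direction $v$. For small $r\in\RR$ put
\[
Z_r=\Delta\times\{x+rv\}-\Delta\times\{x\}.
\]
We claim that $Z_r$ lifts if and only if $r\in\QQ$.

Take for $\Sigma$ the product of a fine fan in $\RR^4$ and the fan of $\PP^2$. The only Dehn class of $Z_r$ that can be non-zero is
\[
\delta_1(Z_r)=\pm\big([\Delta]\times[v\cdot x]\big)\otimes\bar r .
\]
So $Z_r$ lifts for rational $r$. Now choose $\xi_i\in H^1(E_i)$ such that $\xi_1$ spans $G^1$ and $\xi_2,\xi_3\notin G^1$. Their product $\xi$ lies in $G^1H^3(\oU)$. The class $\bar\xi_1\bar\xi_2$ pairs non-trivially with $\Delta$ by Poincar\'e duality, and $\bar\xi_3(v)\ne0$. Hence $\langle\bar\xi,\delta_1(Z_r)\rangle\ne0$ for $r\notin\QQ$.

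On the other hand, the $E_i$ have transcendental $j$-invariants and are pairwise non-isogenous. After identifying $F$ with $\CC$, the Hodge structure $H^1(E_1)\otimes H^1(E_2)\otimes H^1(E_3)$ is therefore irreducible, and it has a $(3,0)$-part. As in the previous proof, $\xi$ annihilates $C_{1,1}$. So $\bar\xi$ annihilates $\NN_{1,1}$, and $Z_r$ does not lift for $r\notin\QQ$.
\end{example}

\begin{remark}
The space $C_{k,s}$ lies in the span of the Hodge substructures of level at most $s$ in $H_{2k+s}$, and the generalized Hodge conjecture predicts equality (cf.\ \cite{FM}). Under that conjecture, condition ii) of theorem \ref{thm:main} depends only on the Hodge theory of the degeneration.
\end{remark}

\section{Spreading out irrational vertices}\label{sec:spread}

To prepare the proof of theorem \ref{thm:dec}, we collect all Dehn classes of a cycle into a single homology class.

Fix an adapted structure $\XXX$ on $X$. Choose $r=(r_0,\dots,r_m)$, with $r_0=1$ and entries linearly independent over $\QQ$, such that each vertex has the form $x=\sum r_ja_j$ with $a_j\in\QQ^n$. Let $\epsilon_0,\dots,\epsilon_m$ be the standard basis of the second summand of $\QQ^n\oplus\QQ^{m+1}$. For a cell $\sigma$ with a vertex $x$ as above, put
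\[
\hat V_\sigma=V_\sigma\oplus\langle a_0+\epsilon_0,\dots,a_m+\epsilon_m\rangle,\qquad
\hat v_\sigma=v_\sigma\wedge(a_0+\epsilon_0)\wedge\dots\wedge(a_m+\epsilon_m).
\]
Another choice of vertex changes each $a_j$ by an element of $V_\sigma$, so both are well defined. Define $\hat\FF_a$ like $\FF_a$, with $\hat V_{\sigma'}/V_\tau$ in place of $V_{\sigma'}/V_\tau$. For a $k$-cycle $Z$ supported on $\XXX$, put $\kappa=k+m+1$ and
\[
\hat Z=\sum_\sigma w_\sigma\hat v_\sigma\cdot\sigma .
\]
As for the Dehn classes, this is a cycle in the cellular complex $C_\bullet(\oX,\hat\FF_\kappa)$.

\begin{lemma}\label{lem:hat}
The chain $\hat Z$ is a boundary if and only if all Dehn classes of $Z$ vanish.
\end{lemma}

\begin{proof}
Let $\sigma'$ be a facet of $X$ containing the vertex $x$. Its affine hull is defined over $\QQ$, so $a_j\in V_{\sigma'}$ for $j\ge1$. Hence
\[
\hat V_{\sigma'}=\tilde V_{\sigma'}\oplus\langle\epsilon_1,\dots,\epsilon_m\rangle,\qquad
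\tilde V_{\sigma'}=V_{\sigma'}\oplus\langle a_0+\epsilon_0\rangle .
\]
Let $\tilde\FF_a$ be the coefficient system built from the spaces $\tilde V_{\sigma'}$. Then
\[
\hat\FF_\kappa=\bigoplus_{I\subseteq\{1,\dots,m\}}\tilde\FF_{k+1+|I|}\wedge\epsilon_{I^c}.
\]
The $I$-component of $\hat v_\sigma$ is $\pm v_\sigma\wedge(a_0+\epsilon_0)\wedge a_I$, with a sign depending only on $I$.

The same $a_0$ serves for all facets around a given cell. So contraction with the coordinate dual to $\epsilon_0$ gives an exact sequence
\[
0\longrightarrow\FF_{a+1}\longrightarrow\tilde\FF_{a+1}\longrightarrow\FF_a\longrightarrow0 .
\]
By \eqref{eq:power}, it sends the $I$-component of $\hat Z$ to the coefficient of $\bar r_I$ in $\delta_{|I|}(Z)$, up to sign. This proves the ``only if'' part.

For the converse we compute the connecting homomorphism over $\RR$. A coefficient $v$ on a cell lifts to $(y+\epsilon_0)\wedge v$, where $y$ is a point of the cell. So the connecting map wedges $v$ with the vectors joining the chosen point of a cell to those of its faces. Up to sign, this is the definition of the eigenwave (cf.\ \cite{MZ,JRS}). By (T2), the map $H_k(\oX,\tilde\FF_{a+1})\to H_k(\oX,\FF_a)$ is therefore injective for $a\ge k$. Apply this with $a=k+|I|$.
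\end{proof}

\begin{proposition}\label{prop:inv}
If a transversal cycle is bounded rationally equivalent to zero, its Dehn classes vanish.
\end{proposition}

\begin{proof}
First let $Y$ be a $(k+1)$-cycle supported on $\XXX$, and let $\varphi$ be a bounded function on $Y$ that is affine on cells. After enlarging $r$, we can write $\varphi|_\sigma=\varphi_\sigma+\sum c_jr_j$ with $\varphi_\sigma$ linear and $c_j\in\QQ$. Extend $\varphi_\sigma$ by $\hat\varphi_\sigma(\epsilon_j)=c_j$. The forms $\hat\varphi_\sigma$ agree on $\hat V_\eta$ for a common face $\eta$, because the $r_j$ are linearly independent. Consider the chain
\[
\sum_\sigma w_\sigma\,\iota_{\hat\varphi_\sigma}\hat v_\sigma\cdot\sigma .
\]
By \eqref{eq:div}, the finite part of its boundary is $\pm\widehat{\varphi\cdot Y}$. Since $\varphi$ is bounded, $\varphi_\sigma$ vanishes on each recession direction of $\sigma$. So the coefficient is divisible by that direction, and there is no boundary at infinity. By lemma \ref{lem:hat}, the Dehn classes of $\varphi\cdot Y$ vanish.

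In general, \cite[3.5]{AHR} writes the given cycle as a sum of differences $W_a-W_b$ of fibres of cycles $W$ on $X\times\RR$. Refining $\Sigma$ is harmless, since the Dehn classes push forward to those for the coarser fan. So we may assume that these fibres are transversal. The cycle $W_a\times\{a\}-W_b\times\{b\}$ is the divisor on $W$ of the bounded function $\max\{t,a\}-\max\{t,b\}$. Apply the first step to $X\times\RR$, with a sufficiently fine refinement of the product of $\Sigma$ and the fan of $\PP^1$. Then push forward to $\oX$.
\end{proof}

\section{Decomposing cycles into complete intersections}\label{sec:dec}

It remains to prove i) $\Rightarrow$ ii) in theorem \ref{thm:dec}. We let $r$ vary in a small cone, which turns $X$ into a fan, and we compactify this fan. If $\hat Z$ is a boundary on $\oX$, it is homologous to a cycle on the new strata at infinity. We show that such a cycle is a combination of strata, and that each stratum is homologous to a complete intersection.

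Keep the notation of section \ref{sec:spread}. For $u\in\RR^{m+1}$ and a vertex $x=\sum r_ja_j$, put $x(u)=\sum u_ja_j$. For a cell $\sigma$, let $\sigma(u)$ be the sum of $\Rec(\sigma)$ and the convex hull of the $x(u)$, where $x$ runs through the vertices of $\sigma$. For $u$ near $r$, the $\sigma(u)$ form a complex with the same incidences, tangent spaces and stars as $\XXX$. Indeed, this can be expressed by finitely many rational linear equations and inequalities in $u$, and $r$ lies on no rational hyperplane.

Choose a rational simplicial cone $C\subseteq\RR^{m+1}$ with $r$ in its interior, so small that this holds on a neighbourhood of $C\setminus\{0\}$. The cones $\{(x,u):u\in C,\ x\in\sigma(u)\}$ and their faces form a rational fan. Each of its rays either is a ray of $\Sigma\times\{0\}$ or maps onto a ray of $C$. We call the latter rays \emph{vertical}. Let $\Theta$ be a simplicial subdivision without new rays. We call a cone of $\Theta$ \emph{dominant} if it maps onto $C$.

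The fibres over $r$ of the dominant cones form an adapted refinement of $\XXX$. The rational span of a dominant cone is the space $\hat V$ of its fibre. From now on $\sigma$ and $\tau$ denote cones of $\Theta$.

The canonical compactification of $\Theta$ has one cell $(\sigma,\tau)$ of dimension $\dim\sigma-\dim\tau$ for each pair $\tau\subseteq\sigma$. Let $E$ be its cellular chain complex with coefficients
\[
\sum_{\sigma'\supseteq\sigma\text{ maximal}}\ext^\kappa(V_{\sigma'}/V_\tau),
\]
taken modulo the subcomplex of cells with $\sigma$ not dominant. The boundary map either removes a ray from $\sigma$ or adds a ray to $\tau$. So the cells for which $\tau$ contains a vertical ray form a subcomplex $E'$. The quotient $E/E'$ is the complex $C_\bullet(\oX,\hat\FF_\kappa)$ of the refined structure, shifted by $m+1$.

A \emph{weight at $\tau$} of dimension $j$ is a rational weighting of the $j$-dimensional cones $\sigma/\tau$ with $\sigma$ dominant, balanced around the dominant cones of dimension one less. We identify it with the chain $\sum w_\sigma v_{\sigma/\tau}\cdot(\sigma,\tau)$. For $j=\kappa$ this is a cycle of $E$. In particular, $\hat Z$ and $\hat X$ are weights at the zero cone, of dimensions $\kappa$ and $\kappa+p$. If $\dim\tau=p$, the star of $\hat X$ along $\tau$ is a weight $D_\tau$ at $\tau$ of dimension $\kappa$.

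\begin{lemma}\label{lem:strata}
The group $H_\kappa(E')$ is spanned by the $D_\tau$ for which $\tau$ has dimension $p$ and contains a vertical ray.
\end{lemma}

\begin{proof}
Filter $E'$ by $\dim\tau$. The graded piece belonging to $\tau$ computes the Borel--Moore homology of the union $O_\tau$ of the relative interiors of the cones $\sigma/\tau$ with $\sigma$ dominant.

Let $(x,u)$ lie in the relative interior of $\tau$. Then $u\ne0$, since $\tau$ has a vertical ray. So $x$ lies in the relative interior of $\eta(u)$ for a cell $\eta$ of $\XXX$. Let $B$ be the star of $X$ at $\eta$, a Bergman fan, and let $x_0$ be a vertex of $\eta$. In the coordinates $(x-x_0(u),u)$, the star of $\Theta$ at our point has support
\[
B\times\RR^{m+1-e}\times\RR_{\ge0}^e,
\]
where $e$ is the codimension of the smallest face of $C$ containing $u$. Moreover $V_\tau\subseteq V_\eta\times\QQ^{m+1-e}$. A cone containing $\tau$ is dominant exactly when the last $e$ coordinates are positive on its relative interior. Hence
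\[
O_\tau\cong B/V_\eta\times\RR^j\times\RR_{>0}^e
\]
for some $j$. By (T1), its Borel--Moore homology is concentrated in degree $\dim O_\tau=\kappa+p-\dim\tau$.

Let $E''\subseteq E'$ be the subcomplex with $\dim\tau\ge p$. The graded pieces of $E'/E''$ have homology only in degrees greater than $\kappa$. So $H_\kappa(E'')\to H_\kappa(E')$ is surjective. A cycle of degree $\kappa$ in $E''$ involves only the top cells of the $O_\tau$ with $\dim\tau=p$. By (T1), its part on $O_\tau$ is a multiple of $D_\tau$.
\end{proof}

For a ray $\rho$ of $\Theta$, let $\varphi_\rho$ be a conewise integer linear function that is positive on $\rho\setminus\{0\}$ and zero on the other rays.

\begin{lemma}\label{lem:PL}
If $\tau$ has the rays $\rho_1,\dots,\rho_p$, then $D_\tau$ is homologous in $E$ to a rational multiple of $\varphi_{\rho_1}\cdots\varphi_{\rho_p}\cdot\hat X$.
\end{lemma}

\begin{proof}
Let $Y$ be a weight of dimension $\kappa+1$ at a cone $\tau'$, and let $\rho$ be a ray not in $\tau'$ with $\tau'+\rho\in\Theta$. Write $Y^\rho$ for the star of $Y$ along $\rho$, a weight at $\tau'+\rho$. The function $\varphi_\rho$ descends to the star of $\tau'$. Contracting the coefficients of $Y$ with it gives a chain in $E_{\kappa+1}$.

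The coefficient of this chain on $(\sigma,\tau')$ is zero if $\rho\not\subseteq\sigma$. Otherwise it is a multiple of the wedge product of the generators of all rays of $\sigma/\tau'$ except $\rho$. So it vanishes modulo each of these rays, and the boundary at infinity is a non-zero multiple of $Y^\rho$. By \eqref{eq:div}, the remaining boundary is $\pm\varphi_\rho\cdot Y$. Thus $Y^\rho$ is homologous to a multiple of $\varphi_\rho\cdot Y$.

Divisors are computed locally, so multiplication by $\varphi_\rho$ commutes with taking the star along any other ray. Writing $\sim$ for homology up to a rational factor, we obtain
\[
D_\tau=\hat X^{\rho_1\cdots\rho_p}
\sim(\varphi_{\rho_p}\cdot\hat X)^{\rho_1\cdots\rho_{p-1}}
\sim\dots\sim\varphi_{\rho_1}\cdots\varphi_{\rho_p}\cdot\hat X.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inj}
A weight of dimension $\kappa$ at the zero cone that is a boundary in $E$ is zero.
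\end{lemma}

\begin{proof}
Let $V=\QQ^{n+m+1}$, and let $M\supseteq E$ be the complex on the same cells with the larger coefficients $\ext^\kappa(V/V_\tau)$. Let $T\subseteq M$ consist of the chains on the cells $(\sigma,0)$ whose coefficients are divisible by $v_\sigma$. This is a subcomplex. It contains the given weight, and $T_{\kappa+1}=0$. So it suffices to show that $M/T$ is acyclic.

Filter $M/T$ by $\dim\sigma$ and fix $\sigma$. Choose a basis of $V$ containing generators of the rays of $\sigma$. A basis monomial of $\ext^\kappa V$ survives in $\ext^\kappa(V/V_\tau)$ exactly when it contains no generator of $\tau$. So it spans a direct summand of the graded piece of $M$, indexed by all subsets of the set of rays of $\sigma$ that it omits. This summand is acyclic unless that set is empty, and in that case it belongs to $T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dec}]
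The implication ii) $\Rightarrow$ iii) holds by definition, and iii) $\Rightarrow$ i) is proposition \ref{prop:inv}.

Assume i), and choose $\XXX$ so that it supports $Z$. By lemma \ref{lem:hat}, the class of $\hat Z$ in $H_\kappa(E)$ maps to zero in $H_\kappa(E/E')$. So it comes from $H_\kappa(E')$. By lemmas \ref{lem:strata} and \ref{lem:PL}, there are $c_\tau\in\QQ$ such that
\[
\hat Z-\sum_\tau c_\tau\Big(\prod_{\rho\subseteq\tau}\varphi_\rho\Big)\cdot\hat X
\]
is a boundary in $E$, where $\tau$ runs through the $p$-dimensional cones with a vertical ray. By lemma \ref{lem:inj}, this weight is zero.

We now restrict to the fibre over $r$. At a dominant ridge, the normal vectors in \eqref{eq:div} can be chosen in the fibre direction. Hence $\varphi_\rho\cdot\hat Y=\widehat{\varphi_\rho|_X\cdot Y}$ for every cycle $Y$ on the refined structure, and we get
\[
Z=\sum_\tau c_\tau\Big(\prod_{\rho\subseteq\tau}\varphi_\rho|_X\Big)\cdot X .
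\]
If $\rho$ is vertical, then $\varphi_\rho$ vanishes on all recession directions, so $\varphi_\rho|_X$ is bounded. Finally, a subdivision of $\Theta$ is a subfan of a complete simplicial rational fan, as in \cite[4.3]{AHR}. So a multiple of each $\varphi_\rho$ extends to a rational function on $\RR^{n+m+1}$, and its restriction to $\RR^n\times\{r\}$ extends the same multiple of $\varphi_\rho|_X$.
\end{proof}

\end{document}
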